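\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\E}{\operatorname{\mathbf{E}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\topic}[1]{\par\medskip\noindent\textsc{#1}\par\nopagebreak\smallskip\noindent\ignorespaces}

\title{Optimal Seeding in Graphs Without Large Cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose a vertex of a $d$-regular graph becomes active once a fraction $\rho$ of its neighbors are active. Some set containing at most about a fraction $\rho$ of the vertices always activates the whole graph, and disjoint cliques need that many. How much can be saved when large cliques are absent? We show that a fraction $\rho-(\gamma(\rho)-o(1))d^{-1/3}$ suffices, where $\gamma(\rho)$ is explicit and equals $(3/2\pi)^{1/3}$ for the majority rule. Random regular graphs require this many seeds, so the constant is optimal for every fixed forbidden clique. Equivalently, we obtain the sharp second term in the Alon--Kahn--Seymour bound for induced $k$-degenerate subgraphs of such graphs when $k$ is proportional to $d$. We also determine the corresponding term for $G(n,p)$.
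\end{abstract}

\section{Introduction}

People often adopt a technology or a convention only after a large enough share of their contacts have done so \citep{morris}. A planner who wants universal adoption can recruit a few people directly and leave the rest to the resulting cascade. How many must be recruited? In the standard model, a vertex of a graph becomes permanently active once it has $r$ active neighbors. A set of seeds that eventually activates every vertex is called a contagious set, a target set, or an irreversible dynamic monopoly. Finding a smallest one is NP-hard, and is hard even to approximate \citep{chen}.

This makes it natural to ask for bounds that hold throughout a class of graphs. A $d$-regular graph on $n$ vertices has a contagious set of size at most $rn/(d+1)$ for integer $r$ \citep{abw,reichman}. Read in terms of the unseeded vertices, this is the theorem of \citet{aks} on induced degenerate subgraphs. Disjoint cliques attain the bound. Two questions follow: how far does it improve when large cliques are forbidden, and what is the truth for a typical graph?

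Both have been studied at the ends of the range of thresholds. When $r=d$ the unseeded vertices form an independent set. \citet{shearer83} gave a bound for triangle-free graphs that is asymptotically half the value for random regular graphs \citep{fl}, and the conjecture of \citet{aeks} that the same order holds for every forbidden clique is the subject of the recent preprint \citet{openai}. When $r$ is constant, \citet{cfkr} treat expanders and \citet{fkr} find the order of the optimum in $G(n,p)$.

Less is known when $r=\rho d$ for a fixed $\rho\in(0,1)$, a range that includes the majority rule. The leading term is $\rho n$ even on good expanders, so the effect of the graph, and of choosing seeds carefully, lies in the second term. \citet{gr} and \citet{gmm} give bounds for irregular graphs of girth five, but these do not go below $\rho n$. For random regular graphs, \citet{gs} obtain predictions from the non-rigorous cavity method, and \citet{spz} analyze a greedy algorithm through differential equations. For the majority rule on $G(n,p)$, \citet{hjk} show that random seeds save an amount of order $n\sqrt{\log d/d}$. If vertices may revert to inactivity, no choice of seeds saves more than $O(n/\sqrt d)$ on a random regular graph \citep{zehmakan}. To our knowledge, the order of the optimal saving in the irreversible model had not been determined either for triangle-free graphs or for random graphs.

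We determine both the order and the constant. Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and set
\begin{equation}\label{eq:gamma}
\gamma(\rho)=\bigl(3\,\varphi(\Phi^{-1}(\rho))^2\bigr)^{1/3}.
\end{equation}
Every $d$-regular graph without large cliques has a contagious set of density at most $\rho-(\gamma(\rho)-o(1))d^{-1/3}$, and a random $d$-regular graph has none of density below $\rho-(\gamma(\rho)+o(1))d^{-1/3}$. Thus the two questions have the same answer. In particular, forbidding $K_{100}$ yields the same second term as forbidding all cycles of length at most $100$.

The argument has three steps.
\begin{enumerate}
\item We replace seeds by seeding probabilities that rise over time. Concentration turns the cascade into a deterministic process, at a cost much smaller than $d^{-1/3}$ per vertex.
\item We construct good seeding probabilities. If many neighborhoods overlap heavily, the absence of large cliques gives a saving larger than required. Otherwise we select a sparse set of early adopters and seed each remaining vertex according to an index that measures how much they need it.
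\item We show that on a random graph no choice of early adopters does appreciably better.
\end{enumerate}

Section~\ref{sec:model} sets up the model and carries out the first step. Section~\ref{sec:upper} contains the upper bound. Section~\ref{sec:random} treats random graphs and the consequences for degenerate subgraphs. Proofs that are not given in the text are in the appendix.

\section{The Threshold Model}\label{sec:model}

Let $G=(V,E)$ be a simple graph on $n$ vertices with adjacency matrix $A$, and let $N(v)$ be the set of neighbors of $v$. Fix a real threshold $r$. The vertices of a seed set $S$ start active, and any vertex with at least $r$ active neighbors becomes active and stays so. The set $S$ is \emph{contagious} if every vertex is eventually active. Write $h(G,r)$ for the size of a smallest contagious set.

Unless we say otherwise, $G$ is $d$-regular, $\rho=r/d$, and $P=A/d$. The matrix $P$ averages over neighborhoods and preserves the sum of the entries of a vector. Throughout, we fix an arbitrary $\rho_0\in(0,1/2]$ and assume
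\[
\rho_0\le\rho\le1-\rho_0 .
\]
Asymptotic notation refers to $d\to\infty$ and is uniform in $\rho$, $n$ and $G$. Logarithms are natural, and we abbreviate $\ell=\log d$ and $\zeta=\Phi^{-1}(\rho)$.

\begin{example}\label{ex:basic}
Let $r$ be an integer. The clique $K_{d+1}$ needs $r$ seeds, a fraction $\rho-O(1/d)$ of its vertices. In $K_{d,d}$ any $r$ vertices on one side are contagious, so a fraction $\rho/2$ is enough. Neighborhoods overlap heavily in both graphs, but only in the second can the overlap be exploited.
\end{example}

\topic{Seeding schedules}
A \emph{schedule} consists of a set $\cT$ of at most $d$ real times and a non-decreasing function $\psi_v\colon\cT\to[0,1]$ for each vertex $v$. Think of $\psi_v(t)$ as the probability that $v$ has been offered a seed by time $t$. An offer costs nothing if the cascade reaches $v$ first.

The cascade at time $t$ is described by the sets $R_0(t)=\emptyset$ and
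\begin{equation}\label{eq:cascade}
R_{i+1}(t)=\Bigl\{v:\ \frac1d\sum_{u\in N(v)}\max\bigl\{\psi_u(t),\one_{\{u\in R_i(t)\}}\bigr\}\ge\rho+d^{-2/5}\Bigr\}.
\end{equation}
Fix a number of rounds $J\le d$. Let $y_v$ be the earliest $t\in\cT$ with $v\in R_J(t)$, and call $c_v=\psi_v(y_v)$ the \emph{cost} of $v$. If there is no such $t$, put $y_v=\infty$ and $c_v=1$.

\begin{prop}\label{prop:round}
For large $d$, every schedule satisfies $h(G,r)\le\sum_vc_v+n/d$.
\end{prop}

The proof combines the random ordering argument of \citet{abw} and \citet{reichman} with randomized rounding \citep{rt}.

\begin{proof}
Let $U_v$, $v\in V$, be independent and uniform on $[0,1]$, and let $Q(t)=\{u:U_u\le\psi_u(t)\}$. Call $v$ \emph{unlucky} if, for some $t\in\cT$ and $i<J$, it lies in $R_{i+1}(t)$ but has fewer than $r$ neighbors in $Q(t)\cup R_i(t)$. By \eqref{eq:cascade} and Hoeffding's inequality, this has probability at most $d^2\exp(-2d^{1/5})\le1/d$. Let $S$ consist of the unlucky vertices and those with $U_v\le c_v$. Then $\E|S|\le\sum_vc_v+n/d$.

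We show by induction on $t$ that $S$ activates $Q(t)$ and each $R_i(t)$ with $i\le J$. Take $u\in Q(t)$. If $y_u\ge t$, then $U_u\le c_u$ and $u\in S$. If $y_u<t$, then $u\in R_J(y_u)$ is activated by the inductive hypothesis. So $Q(t)$ is activated. Once $Q(t)\cup R_i(t)$ is active, each vertex of $R_{i+1}(t)$ either has $r$ active neighbors or is unlucky and hence a seed. This completes the induction. Every vertex lies in $S$ or in some $R_J(t)$, so $S$ is contagious.
\end{proof}

\section{Graphs Without Large Cliques}\label{sec:upper}

Our main result allows the clique number to grow with the degree.

\begin{theorem}\label{thm:upper}
Every $d$-regular graph $G$ on $n$ vertices with clique number at most $\log d/(200\log\log d)$ satisfies
\[
h(G,\rho d)\le\Bigl(\rho-\frac{\gamma(\rho)-o(1)}{d^{1/3}}\Bigr)n .
\]
\end{theorem}

No expansion or connectivity is assumed. The theorem follows from three propositions, which separate graphs according to how much their neighborhoods overlap.

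\topic{Crowded vertices}
Let $K=A^2/d$, so that $K_{uz}=|N(u)\cap N(z)|/d\in[0,1]$. Counting closed walks of length four at $v$ in two ways, define
\begin{equation}\label{eq:kappa}
\kappa_v=\frac1d\sum_{z\in V}K_{vz}^2=\frac1{d^2}\sum_{u,z\in N(v)}K_{uz}\in(0,1].
\end{equation}
Call $v$ \emph{crowded} if $\kappa_v>\ell^{-24}$, and let $B$ be the set of crowded vertices. For a matrix $M$ write $\|M\|_{\infty\to1}=\max\{\|Mx\|_1:\|x\|_\infty\le1\}$.

\begin{prop}\label{prop:norm}
For large $d$, every $d$-regular graph satisfies
\[
h(G,\rho d)\le\rho n-\frac{\rho_0}{20}\,\|P^2-P\|_{\infty\to1}+2d^{-2/5}n .
\]
\end{prop}

\begin{prop}\label{prop:clique}
If $G$ is $d$-regular with clique number $\omega$, then $\|P^2-P\|_{\infty\to1}\ge\sum_v(\kappa_v/8)^{2\omega}$.
\end{prop}

The norm of $P^2-P$ is large when seeds can be placed so that many vertices see fewer of them than their neighbors do. Those neighbors then activate first and supply the shortfall for free, as in $K_{d,d}$ in Example~\ref{ex:basic}. Proposition~\ref{prop:clique} says that crowding creates such an opportunity unless it comes with large cliques.

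\topic{An index policy}
The following heuristic calculation explains the constant \eqref{eq:gamma}. It is not used in the proofs.

\begin{example}\label{ex:heuristic}
Suppose the seeds have density $\rho-\eps$. For $\tau<\eps$, the vertex activated in position $\tau n$ can expect $\tau d$ neighbors among its unseeded predecessors. It therefore needs $wd$ more seeded neighbors than average, where $w=\eps-\tau$. Give each vertex an index equal to the total need $\sum w$ of its neighbors. If the early adopters are placed at random, the index is roughly normal with variance $s^2=d\eps^3/3$. Now seed the vertices with the highest indices. An early adopter with need $w$ raises the index of each neighbor by $w$, and so raises that neighbor's chance of being seeded by about $w\varphi(\zeta)/s$. Its need is met when $s\le\varphi(\zeta)$, that is, when $\eps\le\gamma(\rho)d^{-1/3}$.
\end{example}

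We use a smoothed form of this cutoff rule. Fix $\lambda\in(0,1)$ and put
\begin{equation}\label{eq:f}
s=\lambda^2\varphi(\zeta),\qquad
f(x)=\lambda\Bigl[\Phi\Bigl(\frac{\zeta+\lambda x/s}{\sqrt{1-\lambda^2}}\Bigr)-\rho\Bigr].
\end{equation}
The function $f$ is increasing, has bounded first and second derivatives, and takes values in $(-\lambda\rho,\lambda(1-\rho))$. If $Y$ is standard normal, then $\E f(sY+x)=\lambda[\Phi(\zeta+\lambda x/s)-\rho]$. Hence
\begin{equation}\label{eq:moments}
\E f(sY)=0,\qquad \E f'(sY)=1 .
\end{equation}

Let $\eps=(3s^2/d)^{1/3}=\lambda^{4/3}\gamma(\rho)d^{-1/3}$. Draw independent labels $\tau_v$ uniformly from $[0,1]$. The \emph{early adopters} are the vertices of $T=\{v:\tau_v<\eps\}$, and the \emph{need} of $v$ is $w_v=(\eps-\tau_v)_+$. Define the \emph{index} and the \emph{tilt} of $u$ by
\[
Z_u=\sum_{z\in N(u)}\bigl(w_z-\eps^2/2\bigr),\qquad
\xi_u=\one_{\{u\notin B\}}\bigl(f(Z_u)-\E f(Z_u)\bigr).
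\]
The \emph{index policy} is the schedule
\begin{equation}\label{eq:policy}
\psi_u(t)=\chi_u\,(t+\xi_u),\qquad \chi_u=\frac{\one_{\{u\notin T\}}}{1-\eps},
\end{equation}
where $\cT$ consists of the multiples of $1/d$ within $1/\ell$ of $\rho$. Taking $\lambda$ close to $1$ and $J$ large yields the next result, which places no restriction on cliques.

\begin{prop}\label{prop:index}
If a $d$-regular graph has at most $n/\ell$ crowded vertices, then $h(G,\rho d)\le\bigl(\rho-(\gamma(\rho)-o(1))d^{-1/3}\bigr)n$.
\end{prop}

The difficulty is that the indices of the neighbors of $v$ are correlated. The share of them that are seeded can fluctuate by much more than $\eps$, which invalidates the calculation in Example~\ref{ex:heuristic}. The proof does not try to remove these fluctuations. Instead it bounds the help that a vertex receives from the cascade by an \emph{affine} function of them. After $J$ rounds this gives an affine upper bound on the activation time $y_v$, and the fluctuations cancel when we take expectations.

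Both cases are constructive. The algorithm of \citet{an} finds a vector attaining $\|P^2-P\|_{\infty\to1}$ up to a constant factor, which is all that is needed. So a contagious set whose expected size obeys Theorem~\ref{thm:upper} can be found in randomized polynomial time.

\section{Random Graphs}\label{sec:random}

Let $G_{n,d}$ be a uniformly random $d$-regular graph on $n$ vertices, with $nd$ even. An event holds \emph{with high probability} if its probability tends to one as $n\to\infty$.

\topic{The size of an optimal seed set}
Theorem~\ref{thm:upper} is tight for almost every regular graph.

\begin{theorem}\label{thm:regular}
For every $\delta>0$ there is $d_0=d_0(\delta,\rho_0)$ such that, for each fixed $d\ge d_0$, with high probability
\[
\Bigl|\frac{h(G_{n,d},\rho d)}{n}-\rho+\frac{\gamma(\rho)}{d^{1/3}}\Bigr|\le\frac{\delta}{d^{1/3}} .
\]
\end{theorem}

The same holds in the binomial model, with a correction for dense graphs.

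\begin{theorem}\label{thm:binomial}
Suppose $d=np\to\infty$ and $p$ is bounded away from $1$. With high probability,
\[
h(G(n,p),\rho d)=\Bigl(\rho-(\gamma(\rho)+o(1))\Bigl(\frac{1-p}{d}\Bigr)^{1/3}\Bigr)n .
\]
\end{theorem}

For the lower bounds we take a union bound over the early adopters and their approximate order, rather than over seed sets. There are only $\exp(o(n))$ possibilities. For each one, no seed set supplies more need-weighted help than the set of vertices with the highest indices, and that amount is concentrated.

Theorem~\ref{thm:binomial} is unchanged if each vertex $v$ has its own threshold $\rho\deg(v)+O(1)$.\footnote{With high probability only $o(nd^{-1/3})$ vertices have degree outside $d\pm d^{3/5}$. Add them to the seed set and compare with the uniform thresholds $\rho d\pm2d^{3/5}$.}

\begin{example}\label{ex:half}
Under the weak or strict majority rule, the smallest contagious set in $G(n,1/2)$ has size $n/2-\bigl((3/2\pi)^{1/3}+o(1)\bigr)n^{2/3}$ with high probability. A random seed set must have size $n/2-(1/2+o(1))\sqrt{n\log n}$ \citep{hjk}.
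\end{example}

\topic{Induced degenerate subgraphs}
A graph is \emph{$k$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $k$. Let $\alpha_k(G)$ be the largest order of an induced $k$-degenerate subgraph of $G$. A set $S$ is contagious exactly when every non-empty $U\subseteq V\setminus S$ contains a vertex whose number of neighbors outside $U$ meets its threshold. Thus $G-S$ is $k$-degenerate if and only if $S$ is contagious for the thresholds $\deg(v)-k$. For $d$-regular graphs,
\begin{equation}\label{eq:dual}
\alpha_k(G)=n-h(G,d-k).
\end{equation}
For graphs of maximum degree $d\ge k$, the bound of \citet{aks} is $\alpha_k(G)\ge(k+1)n/(d+1)$.

\begin{corollary}\label{cor:degenerate}
Let $k$ be an integer with $\rho_0\le k/d\le1-\rho_0$. Every graph on $n$ vertices with maximum degree at most $d$ and clique number at most $\log d/(200\log\log d)$ satisfies
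\[
\alpha_k(G)\ge\Bigl(\frac kd+\frac{\gamma(k/d)-o(1)}{d^{1/3}}\Bigr)n .
\]
Neither here nor in Theorem~\ref{thm:upper} can $\gamma$ be replaced by a larger constant, even for regular graphs of arbitrarily large girth.
\end{corollary}

\begin{example}
The graph $G(n,1/2)$ has clique number $O(\log n)$ and all degrees within $n^{3/5}$ of $n/2$, with high probability. Let $\Delta$ be its maximum degree and $k=\lfloor\Delta/2\rfloor$. By Theorem~\ref{thm:binomial}, $\alpha_k/n=1/2+(2^{-1/3}\gamma(1/2)+o(1))\Delta^{-1/3}$. So the conclusion of Corollary~\ref{cor:degenerate} can fail when the clique number is of order $\log d$, and its hypothesis is optimal up to a factor $O(\log\log d)$.
\end{example}

\section{Conclusion}

When the threshold is proportional to the degree, forbidding large cliques lowers the number of seeds needed in the worst case by $(\gamma(\rho)+o(1))nd^{-1/3}$. To this order, random regular graphs are the hardest such graphs to activate, and an index policy is optimal on them. Our results do not cover thresholds with $r/d$ tending to $0$ or $1$. They also leave open whether clique number $o(\log d)$ is enough in Theorem~\ref{thm:upper}.

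\begin{thebibliography}{99}
\bibitem[Ackerman et~al.(2010)]{abw} Ackerman, E., O.~Ben-Zwi, and G.~Wolfovitz (2010): ``Combinatorial model and bounds for target set selection,'' \emph{Theoretical Computer Science}, 411, 4017--4022.
\bibitem[Ajtai et~al.(1981)]{aeks} Ajtai, M., P.~Erd\H{o}s, J.~Koml\'os, and E.~Szemer\'edi (1981): ``On Tur\'an's theorem for sparse graphs,'' \emph{Combinatorica}, 1, 313--317.
\bibitem[Alon et~al.(1987)]{aks} Alon, N., J.~Kahn, and P.~D. Seymour (1987): ``Large induced degenerate subgraphs,'' \emph{Graphs and Combinatorics}, 3, 203--211.
\bibitem[Alon and Naor(2006)]{an} Alon, N. and A.~Naor (2006): ``Approximating the cut-norm via Grothendieck's inequality,'' \emph{SIAM Journal on Computing}, 35, 787--803.
\bibitem[Carlson et~al.(2021)]{carlson} Carlson, C., A.~Kolla, R.~Li, N.~Mani, B.~Sudakov, and L.~Trevisan (2021): ``Lower bounds for Max-Cut in $H$-free graphs via semidefinite programming,'' \emph{SIAM Journal on Discrete Mathematics}, 35, 1557--1568.
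\bibitem[Chen(2009)]{chen} Chen, N. (2009): ``On the approximability of influence in social networks,'' \emph{SIAM Journal on Discrete Mathematics}, 23, 1400--1415.
\bibitem[Coja-Oghlan et~al.(2015)]{cfkr} Coja-Oghlan, A., U.~Feige, M.~Krivelevich, and D.~Reichman (2015): ``Contagious sets in expanders,'' \emph{Proceedings of SODA}; arXiv:1306.2465.
\bibitem[Feige et~al.(2017)]{fkr} Feige, U., M.~Krivelevich, and D.~Reichman (2017): ``Contagious sets in random graphs,'' \emph{Annals of Applied Probability}, 27, 2675--2697.
\bibitem[Freedman(1975)]{freedman} Freedman, D.~A. (1975): ``On tail probabilities for martingales,'' \emph{Annals of Probability}, 3, 100--118.
\bibitem[Frieze and {\L}uczak(1992)]{fl} Frieze, A. and T.~{\L}uczak (1992): ``On the independence and chromatic numbers of random regular graphs,'' \emph{Journal of Combinatorial Theory B}, 54, 123--132.
\bibitem[Garbe et~al.(2018)]{gmm} Garbe, F., R.~Mycroft, and A.~McDowell (2018): ``Contagious sets in a degree-proportional bootstrap percolation process,'' \emph{Random Structures \& Algorithms}, 53(4).
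\bibitem[Gentner and Rautenbach(2016)]{gr} Gentner, M. and D.~Rautenbach (2016): ``Dynamic monopolies for degree proportional thresholds in connected graphs of girth at least five and trees,'' arXiv:1601.02099.
\bibitem[Guggiola and Semerjian(2015)]{gs} Guggiola, A. and G.~Semerjian (2015): ``Minimal contagious sets in random regular graphs,'' \emph{Journal of Statistical Physics}, 158, 300--358.
\bibitem[Holmgren et~al.(2015)]{hjk} Holmgren, C., T.~Ju\v{s}kevi\v{c}ius, and N.~Kettle (2015): ``Majority bootstrap percolation on $G(n,p)$,'' arXiv:1508.02671.
\bibitem[Morris(2000)]{morris} Morris, S. (2000): ``Contagion,'' \emph{Review of Economic Studies}, 67, 57--78.
\bibitem[OpenAI(2026)]{openai} OpenAI (2026): ``A logarithmic independence bound for clique-free graphs,'' preprint, \texttt{github.com/openai/math}.
\bibitem[Raghavan and Thompson(1987)]{rt} Raghavan, P. and C.~D. Thompson (1987): ``Randomized rounding: a technique for provably good algorithms and algorithmic proofs,'' \emph{Combinatorica}, 7, 365--374.
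\bibitem[Reichman(2012)]{reichman} Reichman, D. (2012): ``New bounds for contagious sets,'' \emph{Discrete Mathematics}, 312, 1812--1814.
\bibitem[Schmidt et~al.(2018)]{spz} Schmidt, C., H.~D. Pfister, and L.~Zdeborov\'a (2018): ``On minimal sets to destroy the $k$-core in random networks,'' arXiv:1806.03134.
\bibitem[Shearer(1983)]{shearer83} Shearer, J.~B. (1983): ``A note on the independence number of triangle-free graphs,'' \emph{Discrete Mathematics}, 46, 83--87.
\bibitem[Wormald(1999)]{wormald} Wormald, N.~C. (1999): ``Models of random regular graphs,'' in \emph{Surveys in Combinatorics}, Cambridge University Press, 239--298.
\bibitem[Zehmakan(2019)]{zehmakan} Zehmakan, A.~N. (2019): ``Target set in threshold models,'' arXiv:1905.06896.
\end{thebibliography}

\appendix
\section{Omitted Proofs}

Besides the Berry--Esseen theorem, we use three standard results.
\begin{itemize}
\item \emph{Freedman's inequality} \citep{freedman}. If a martingale has increments bounded in absolute value by $a$, and its conditional variances always sum to at most $b$, then it ends at distance at least $x$ from its starting value with probability at most $2\exp(-x^2/(2b+2ax))$. For independent sums we call this Bernstein's inequality.
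\item \emph{Grothendieck's inequality} \citep[see][]{an}. For a real square matrix $M$ and Euclidean vectors $x_u$ of norm at most one, $\sum_{u,z}M_{uz}\langle x_u,x_z\rangle\le2\|M\|_{\infty\to1}$.
\item \emph{The configuration model} \citep[see][]{wormald}. Give each vertex $d$ half-edges and pair them uniformly at random. Conditional on being simple, the result is $G_{n,d}$. For fixed $d$ and $g\ge3$, it is simple with girth at least $g$ with probability bounded away from zero as $n\to\infty$. Moreover, $G_{n,d}$ is $K_4$-free with high probability.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:norm}]
Let $\eta=\rho_0/5$ and $\rho'=\rho+d^{-2/5}$. Choose $\xi\in[-\eta,\eta]^V$ with $\|(P^2-P)\xi\|_1=\eta\|P^2-P\|_{\infty\to1}$. Put $\sigma=P\xi$ and $\Delta_v=((P\sigma)_v-\sigma_v)_+$. The entries of $P\sigma-\sigma$ sum to zero, so
\[
\sum_v\Delta_v=\frac\eta2\,\|P^2-P\|_{\infty\to1}.
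\]
Use the schedule $\psi_v(t)=t+\xi_v$ with $J=2$, where $\cT$ consists of the multiples of $1/d$ within $2\eta$ of $\rho$. Then $0\le\psi_v(t)\le1-2\eta$ and $R_1(t)=\{u:t+\sigma_u\ge\rho'\}$.

Fix $v$. The differences $\sigma_u-\sigma_v$, $u\in N(v)$, are at most $2\eta$, and their average is $\Delta_v$ whenever $\Delta_v>0$. Hence at least a fraction $\Delta_v/(4\eta)$ of them are at least $\Delta_v/2$. If $t\ge\rho'-\sigma_v-\Delta_v/2$, the corresponding neighbors lie in $R_1(t)$. The average in \eqref{eq:cascade} with $i=1$ is then at least $t+\sigma_v+2\eta\cdot\Delta_v/(4\eta)\ge\rho'$, so $v\in R_2(t)$.

Since $|\sigma_v+\Delta_v/2|\le\eta$, it follows that $y_v\le\rho'-\sigma_v-\Delta_v/2+1/d$. Using $\sum_v\sigma_v=\sum_v\xi_v$, we get
\[
\sum_vc_v=\sum_v(y_v+\xi_v)\le(\rho'+1/d)n-\frac\eta4\,\|P^2-P\|_{\infty\to1}.
\]
Now apply Proposition~\ref{prop:round}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:clique}]
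We find a subset of each neighborhood on which $K$ is denser than $A$, and turn these subsets into vectors. Vectors built from neighborhoods are used in a similar way for Max-Cut by \citet{carlson}.

Fix $v$ and write $N=N(v)$ and $\theta=\kappa_v/8$. By \eqref{eq:kappa}, the numbers $(K\one_N)_u$, $u\in N$, sum to $\kappa_vd^2$, and each is at most $d$. So the set $X=\{u\in N:(K\one_N)_u\ge\kappa_vd/2\}$ has at least $\kappa_vd/2=4\theta d$ elements.

We thin $X$ by the usual Ramsey-type argument. While some $u\in X$ has more than $\theta|X|$ neighbors in $X$, replace $X$ by $X\cap N(u)$. Each replacement lowers the clique number of $G[X]$, which is initially at most $\omega-1$. So there are at most $\omega-2$ replacements, and the final set $X=X_v$ satisfies
\[
|X|\ge4\theta^{\omega-1}d,\qquad \langle\one_X,A\one_X\rangle\le\theta|X|^2 .
\]
As $K$ is positive semidefinite, the Cauchy--Schwarz inequality gives
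\[
\langle\one_X,K\one_X\rangle\ge\frac{\langle\one_X,K\one_N\rangle^2}{\langle\one_N,K\one_N\rangle}
\ge\frac{(|X|\kappa_vd/2)^2}{\kappa_vd^2}=2\theta|X|^2 .
\]
Therefore $\langle\one_X,(K-A)\one_X\rangle\ge\theta|X|^2\ge2\theta^{2\omega}d^2$.

Define $x_u\in\mathbb{R}^V$ by $x_u(v)=d^{-1/2}\one_{\{u\in X_v\}}$. Since $u\in X_v$ implies $v\in N(u)$, we have $\|x_u\|_2\le1$. As $P^2-P=(K-A)/d$,
\[
\sum_{u,z}(P^2-P)_{uz}\langle x_u,x_z\rangle
=\frac1{d^2}\sum_v\langle\one_{X_v},(K-A)\one_{X_v}\rangle\ge2\sum_v(\kappa_v/8)^{2\omega}.
\]
Grothendieck's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:index}]
Fix $\lambda\in(0,1)$ and an integer $J\ge2$. Constants $C$ and implied constants may depend on $\rho_0$, $\lambda$ and $J$. Call an event \emph{likely} if it fails with probability $\exp(-\Omega(\ell^2))$. An intersection of $d^{O(1)}$ likely events is likely.

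We have $\E w_z=\eps^2/2$ and $\E w_z^2=\eps^3/3$. So $Z_u$ is a sum of independent centered terms bounded by $\eps$, with variance $s^2-O(\eps)$. By the Berry--Esseen theorem and \eqref{eq:moments},
\begin{equation}\label{eq:clt}
\E f(Z_u)=o(1),\qquad \E f'(Z_u)=1+o(1).
\end{equation}
Let $\eta=(1-\lambda)\rho_0/2$. For large $d$, the range of $f$ shows that $0\le\psi_u(t)\le1-\eta$ for all $u$ and all $t\in\cT$. Thus \eqref{eq:policy} is a schedule for every outcome of the labels.

\medskip\noindent\textbf{Step 1}: Influences and concentration.

Put
\[
\sigma=P\xi,\qquad L_{uz}=\frac{|(N(u)\cap N(z))\setminus B|}{d},\qquad b_u=L_{uu}.
\]
The matrix $L$ is symmetric with entries in $[0,1]$, and $\sum_u(1-b_u)=|B|$. Fix $u$ and let $X=N(u)\setminus B$, so that $L_{uz}=(P\one_X)_z$. For $y\in X$, Cauchy--Schwarz and \eqref{eq:kappa} give $\sum_{y'\in X}K_{yy'}\le d\sqrt{\kappa_y}\le d\ell^{-12}$. Hence
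\begin{equation}\label{eq:L2}
\sum_zL_{uz}^2=\frac1d\sum_{y,y'\in X}K_{yy'}\le d\ell^{-12}.
\end{equation}
A second application of Cauchy--Schwarz gives, for all $u$ and $v$,
\begin{equation}\label{eq:L1}
\sum_{z\in N(v)}L_{uz}\le d\ell^{-6}.
\end{equation}
So every entry of $PL$ is at most $\ell^{-6}$, and the same holds for $P^jL$ for all $j\ge1$.

Regard $\xi$ and $\sigma$ as smooth functions of $w\in[0,\eps]^V$, and let
\[
D_u=\frac{\partial\sigma_u}{\partial w_u}=\frac1d\sum_{y\in N(u)\setminus B}f'(Z_y).
\]
Since $0\le f'\le C$ and $|f''|\le C$,
\begin{equation}\label{eq:influence}
0\le\frac{\partial\sigma_u}{\partial w_z}\le CL_{uz},\qquad
\Bigl|\frac{\partial D_u}{\partial w_z}\Bigr|\le CL_{uz}.
\end{equation}
Reveal the needs one at a time. The Doob martingales of $\sigma_u$ and $D_u$ have increments at most $C\eps$. By \eqref{eq:L2}, their conditional variances sum to at most $C^2\sum_zL_{uz}^2\E w_z^2=O(\ell^{-12})$. Also $\E\sigma_u=0$, and $\E D_u=b_u+o(1)$ by \eqref{eq:clt}. Freedman's inequality with deviation $\ell^{-5}$ shows that, for each $u$, it is likely that
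\begin{equation}\label{eq:good}
|\sigma_u|\le\ell^{-5},\qquad D_u\ge b_u-\frac1{4J}.
\end{equation}

\medskip\noindent\textbf{Step 2}: An affine bound on the help from the cascade.

Define the deterministic vector $e$ by $e_u=\eps(1-b_u)+\eps/J$. For $t\in\cT$ put $x=t-\rho+\eps-\eps/J$, and define vectors $g^i=g^i(t)$ by
\[
g^1=x\one+\sigma,\qquad g^{i+1}=x\one+\sigma+P(g^i-e).
\]
Explicitly,
\begin{equation}\label{eq:g}
g^i=ix\one+\sum_{j=0}^{i-1}P^j\sigma-\sum_{j=1}^{i-1}P^je .
\end{equation}
By Step 1, for $i\le J$ and throughout $[0,\eps]^V$,
\begin{equation}\label{eq:ginfluence}
0\le\frac{\partial g^i_u}{\partial w_z}\le C(L_{uz}+\ell^{-6}),\qquad
\frac{\partial g^i_u}{\partial w_u}\ge D_u .
\end{equation}

\begin{lemma}\label{lem:local}
Fix $v\in V$, $t\in\cT$ and $1\le i\le J$, and write $g=g^i(t)$. It is likely that
\begin{align}
\frac1d\sum_{u\in N(v)}\psi_u(t)&\ge t+\sigma_v-\frac{\eps}{2J},\label{eq:offers}\\
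\frac1d\sum_{u\in N(v)}(1-\psi_u(t))\one_{\{g_u\ge\eps\}}&\ge\bigl(P(g-e)\bigr)_v .\label{eq:help}
\end{align}
\end{lemma}

\begin{proof}
We split $N(v)$ into batches that are large enough for concentration, but small enough that a batch has little influence on itself. Let $M=\ell^4/\eps$. There is a deterministic partition of $N(v)$ into $\lceil d/M\rceil\le2\eps d\ell^{-4}$ batches $W$, each satisfying
\begin{equation}\label{eq:batch}
|W|\le2M,\qquad \sum_{u\in W}L_{uz}\le2M\ell^{-6}\quad\text{for all }z\in N(v).
\end{equation}
To see this, assign vertices to batches independently and uniformly. By \eqref{eq:L1}, each left side has mean at most half the right side. By Bernstein's inequality, each of these $O(d^2)$ conditions fails with probability $\exp(-\Omega(M\ell^{-6}))=o(d^{-2})$.

Fix a batch $W$. Let $w^\circ$ be $w$ with its coordinates in $W$ set to zero, and let $\xi^\circ$ and $g^\circ$ be the values of $\xi$ and $g$ at $w^\circ$. For $u\in W$ put
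\[
m_u=g_u^\circ-e_u+\frac{\eps}{2J},\qquad
\bar m_u=\min\{(m_u)_+,\eps\},\qquad I_u=\one_{\{\tau_u<\bar m_u\}}.
\]
The quantities $\xi_u^\circ$, $m_u$ and $\bar m_u$ depend only on labels outside $W$. Conditional on those labels, each of the three left sides below is a sum of independent bounded variables with total variance $O(\eps M)=O(\ell^4)$. By Bernstein's inequality it is likely that
\begin{equation}\label{eq:three}
|W\cap T|\le4\ell^4,\qquad
\sum_{u\in W}(\chi_u-1)(t+\xi_u^\circ)\ge-\ell^3,\qquad
\sum_{u\in W}(I_u-\bar m_u)\ge-\ell^3 .
\end{equation}
Assume that \eqref{eq:three} holds for every batch, and that \eqref{eq:good} holds at every vertex within distance $J$ of $v$. The rest of the argument is deterministic. Note that $\sum_{z\in W}w_z\le4\eps\ell^4$.

We have $|\xi_u-\xi_u^\circ|=O(\eps\ell^4)$ and $\sum_{u\in W}|\chi_u-1|=O(\ell^4)$. Therefore
\[
\sum_{u\in W}\bigl(\psi_u(t)-t-\xi_u\bigr)=\sum_{u\in W}(\chi_u-1)(t+\xi_u)\ge-\ell^3-O(\eps\ell^8).
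\]
The total error over all batches is $O(\eps d/\ell)$, which proves \eqref{eq:offers}.

For \eqref{eq:help} we compare $g$ with $g^\circ$ in both directions. First, \eqref{eq:ginfluence} and \eqref{eq:batch} give
\begin{equation}\label{eq:above}
\sum_{u\in W}(g_u-g_u^\circ)\le C\sum_{z\in W}w_z\sum_{u\in W}(L_{uz}+\ell^{-6})=O(\eps\ell^4\cdot M\ell^{-6})=O(\ell^2).
\end{equation}
Second, let $u\in W$. By \eqref{eq:influence}, $D_u$ varies by $O(\eps\ell^4)$ over the box $\{w':w^\circ\le w'\le w\}$, so it is at least $b_u-1/(2J)$ there. Pass from $w^\circ$ to $w$ by restoring $w_u$ first and then the other coordinates. By \eqref{eq:ginfluence} and $0\le w_u\le\eps$,
\begin{equation}\label{eq:below}
g_u\ge g_u^\circ+\Bigl(b_u-\frac1{2J}\Bigr)w_u\ge m_u+w_u .
\end{equation}

By \eqref{eq:good}, \eqref{eq:g} and $|x|=O(1/\ell)$, we have $m_u\le g_u\le\nu$ for some $\nu=C/\ell<\eta$. We claim that every $u\in W$ satisfies
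\begin{equation}\label{eq:pointwise}
(1-\psi_u(t))\one_{\{g_u\ge\eps\}}\ge m_u-\bar m_u+(1-\nu)I_u .
\end{equation}
There are three cases.
\begin{itemize}
\item If $I_u=1$, then $u\in T$ and $\tau_u<m_u$. So $\psi_u(t)=0$, and \eqref{eq:below} gives $g_u\ge m_u+\eps-\tau_u\ge\eps$. The left side is $1$ and the right side is at most $1$.
\item If $I_u=0$ and $m_u\le\eps$, the right side is at most $0$.
\item If $I_u=0$ and $m_u>\eps$, then $g_u>\eps$ by \eqref{eq:below}. The left side is at least $\eta$ and the right side is at most $\nu$.
\end{itemize}
Sum \eqref{eq:pointwise} over $W$. Using \eqref{eq:three}, the bound $\sum_{u\in W} I_u\le|W\cap T|$, and then \eqref{eq:above}, we obtain
\[
\sum_{u\in W}(1-\psi_u(t))\one_{\{g_u\ge\eps\}}
\ge\sum_{u\in W}m_u-O(\ell^3)
\ge\sum_{u\in W}(g_u-e_u)+\frac{\eps|W|}{2J}-O(\ell^3).
\]
Over all batches, the middle terms sum to $\eps d/(2J)$ and the errors sum to $O(\eps d/\ell)$. This proves \eqref{eq:help}.
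\end{proof}

\noindent\textbf{Step 3}: Activation times.

Call $v$ \emph{safe} if \eqref{eq:good}, \eqref{eq:offers} and \eqref{eq:help} hold at every vertex within distance $J$ of $v$, for all $t\in\cT$ and $1\le i\le J$. These are $d^{O(1)}$ conditions, so each vertex is likely to be safe.

Let $v$ be safe and $t\in\cT$. We claim that for $1\le i\le J$ and every $u$ within distance $J-i$ of $v$,
\begin{equation}\label{eq:induct}
g_u^i(t)\ge\eps\quad\Longrightarrow\quad u\in R_i(t).
\end{equation}
The average in \eqref{eq:cascade} that decides whether $u\in R_i(t)$ equals
\begin{equation}\label{eq:split}
\frac1d\sum_{z\in N(u)}\psi_z(t)+\frac1d\sum_{z\in N(u)\cap R_{i-1}(t)}(1-\psi_z(t)).
\end{equation}
By \eqref{eq:offers}, the first term is at least $\rho-\eps+\eps/(2J)+x+\sigma_u$. The second term is zero if $i=1$. If $i>1$, it is at least $(P(g^{i-1}-e))_u$, by \eqref{eq:induct} for $i-1$ and by \eqref{eq:help}. In both cases \eqref{eq:split} is at least $\rho-\eps+\eps/(2J)+g_u^i$. Since $\eps/(2J)\ge d^{-2/5}$ for large $d$, \eqref{eq:induct} follows by induction.

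By \eqref{eq:g}, $g_v^J(t)=Jx+H_v$, where
\[
H=\sum_{j=0}^{J-1}P^j\sigma-\sum_{j=1}^{J-1}P^je
\]
does not depend on $t$. Hence a safe vertex $v$ lies in $R_J(t)$ for all $t\in\cT$ with
\[
t\ge t_v:=\rho-\eps+\frac{2\eps}{J}-\frac{H_v}{J}.
\]
At a safe vertex $|H_v|=O(\ell^{-5})$, so $\cT$ meets $[t_v,t_v+1/d]$. We conclude that $y_v\le t_v+1/d$.

\medskip\noindent\textbf{Step 4}: The expected cost.

The quantities $c_v$, $\chi_v$, $t_v$ and $\xi_v$ are always bounded. So Step 3 gives
\[
c_v\le\chi_v\,(t_v+1/d+\xi_v)+C\,\one_{\{v\text{ is not safe}\}} .
\]
We have $\E\chi_v=1$. Also $\E[\chi_v\xi_v]=0$, because $\xi_v$ is centered and does not depend on $\tau_v$. Since $\E|\chi_v-1|=2\eps$, and $|H_v|=O(\ell^{-5})$ when $v$ is safe, $\E[\chi_vH_v]=\E H_v+o(\eps)$. Therefore
\[
\E c_v\le\rho-\eps+\frac{2\eps}{J}-\frac{\E H_v}{J}+o(\eps).
\]
Finally, $\E\sigma=0$ and $P$ preserves sums, so
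\[
-\frac1J\sum_v\E H_v\le\sum_ue_u=\eps|B|+\frac{\eps n}{J}.
\]
As $|B|\le n/\ell$, some outcome of the labels has $\sum_vc_v\le(\rho-\eps+3\eps/J+o(\eps))n$. Proposition~\ref{prop:round} now yields
\[
h(G,\rho d)\le\Bigl(\rho-\bigl((1-3/J)\lambda^{4/3}\gamma(\rho)-o(1)\bigr)d^{-1/3}\Bigr)n .
\]
Since $\lambda<1$ and $J$ were arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $|B|\le n/\ell$, apply Proposition~\ref{prop:index}. Otherwise let $\omega$ be the clique number, so that $\ell^{\omega}\le d^{1/200}$. For $\ell\ge8$, each crowded vertex has $\kappa_v/8\ge\ell^{-25}$. Proposition~\ref{prop:clique} gives
\[
\|P^2-P\|_{\infty\to1}\ge n\ell^{-1-50\omega}\ge nd^{-51/200}.
\]
Since $51/200<1/3$, Proposition~\ref{prop:norm} gives a stronger bound than the one claimed.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:regular} and~\ref{thm:binomial}]
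Let $\beta=1$ in the regular case and $\beta=1-p$ in the binomial case. Steps 1 to 3 prove both lower bounds. In the regular case we work in the configuration model, and $o(1)$ refers to letting $n\to\infty$ and then $d\to\infty$.

\medskip\noindent\textbf{Step 1}: A necessary condition for contagion.

Fix $\delta>0$ and put
\[
\eps=(1+\delta)\gamma(\rho)(\beta/d)^{1/3},\qquad
s_0=(d\eps^3/3)^{1/2}=(1+\delta)^{3/2}\beta^{1/2}\varphi(\zeta).
\]
Fix an integer $J\ge2$ with $1-3/(2J)-(1+\delta)^{-3/2}>0$, and let $m=\lfloor\eps n/J\rfloor$. A \emph{profile} is a vector $w\in\mathbb{R}^V$ that equals $\eps(1-i/J)$ on exactly $m$ vertices for each $i=1,\dots,J-1$, and is zero elsewhere. There are at most $(3J/\eps)^{\eps n}=\exp(o(1)n)$ profiles.

All profiles have the same mean $\bar w=m\eps(J-1)/(2n)$, and
\begin{equation}\label{eq:mean}
\eps d\bar w=\tfrac32s_0^2(1-1/J)-o(1).
\end{equation}
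For $0\le x\le\eps$, at most a fraction $\eps-x$ of the entries exceed $x$. Integrating over $x$ gives
\begin{equation}\label{eq:profile}
\frac1n\sum_vw_v^2\le\frac{\eps^3}3,\qquad
\frac1{n^2}\sum_{u,v}\min\{w_u,w_v\}\le\frac{\eps^3}3 .
\end{equation}
Let $s_1^2=(\beta d/n)\sum_vw_v^2$. Then $s_1$ is bounded away from zero, and $s_1\le\beta^{1/2}s_0$. Put $a=d\bar w-s_1\zeta$, which is positive for large $d$, and define
\[
F_w=\sum_{u:\,w_u=0}\bigl((Aw)_u-a\bigr)_+ +\sum_{uv\in E}\min\{w_u,w_v\}.
\]

Suppose $S$ is contagious and $|S|\le(\rho-\eps)n$. List the other vertices in an order in which they can be activated one at a time. Give the $i$th group of $m$ vertices the value $\eps(1-i/J)$, for $i<J$, to obtain a profile $w$. Each listed vertex has at least $\rho d$ neighbors that are seeds or precede it, and its predecessors have values at least as large as its own. Multiplying by $w_v$ and summing over $v$,
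\[
\rho dn\bar w\le\sum_{u\in S}(Aw)_u+\sum_{uv\in E}\min\{w_u,w_v\}\le(\rho-\eps)na+F_w .
\]
So this profile satisfies
\begin{equation}\label{eq:necessary}
F_w/n\ge\eps d\bar w+\rho s_1\zeta-o(1).
\end{equation}

\medskip\noindent\textbf{Step 2}: The mean of $F_w$.

Now fix a profile $w$ independently of the graph, and a vertex $u$ with $w_u=0$. In $G(n,p)$, the variable $(Aw)_u$ is a sum of independent terms bounded by $\eps$, with mean $d\bar w$ and variance $s_1^2$. In the configuration model, $(Aw)_u$ is at most $d\eps$, and its law is within total variation distance $O(d^2/n)$ of that of a sum of $d$ independent uniformly chosen entries of $w$. That sum has mean $d\bar w$ and variance $s_1^2-O(\eps)$. In both cases, the Berry--Esseen theorem and the bounded variance give
\[
\E\bigl((Aw)_u-a\bigr)_+=s_1\E(Y+\zeta)_++o(1)=s_1\bigl(\varphi(\zeta)+\rho\zeta\bigr)+o(1).
\]
The expected number of edges between two distinct vertices is $(1+o(1))d/n$, and the expected number of loops is $O(d)$ in the configuration model. By \eqref{eq:profile}, the second sum in $F_w$ has mean at most $(s_0^2/2+o(1))n$. Hence
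\[
\E F_w/n\le s_1\varphi(\zeta)+\rho s_1\zeta+s_0^2/2+o(1).
\]
We have $s_1\varphi(\zeta)\le(1+\delta)^{-3/2}s_0^2$. Together with \eqref{eq:mean}, this shows that \eqref{eq:necessary} implies
\begin{equation}\label{eq:deviation}
\frac{F_w-\E F_w}{n}\ge s_0^2\Bigl(1-\frac3{2J}-(1+\delta)^{-3/2}\Bigr)-o(1)\ge c
\end{equation}
for a constant $c>0$ independent of $d$ and $n$.

\medskip\noindent\textbf{Step 3}: Concentration.

The variable $F_w$ depends only on edges that meet the support of $w$. Adding or deleting one edge changes it by at most $\eps$.

In $G(n,p)$, reveal the at most $\eps n^2$ relevant pairs one at a time. The Doob martingale has increments at most $\eps$, and its conditional variances sum to at most $\eps n^2p\eps^2=3s_0^2n$.

In the configuration model, reveal the partners of the at most $\eps nd$ half-edges at the support one at a time. The completions of the pairing for two different choices of partner are in bijection by a switch of two pairs. So the increments are at most $4\eps$, and the conditional variances sum to at most $16\eps^3dn=48s_0^2n$.

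In both cases, Freedman's inequality bounds the probability of \eqref{eq:deviation} by $2\exp(-c'n)$, where $c'>0$ is independent of $d$ and $n$. A union bound over profiles shows that, with high probability, no contagious set has size at most $(\rho-\eps)n$. For fixed large $d$, this remains true after conditioning on simplicity. As $\delta$ was arbitrary, both lower bounds follow.

\medskip\noindent\textbf{Step 4}: The upper bounds.

The graph $G_{n,d}$ is $K_4$-free with high probability, so Theorem~\ref{thm:upper} completes the proof of Theorem~\ref{thm:regular}.

For $G(n,p)$ on $\{1,\dots,n\}$, fix $\lambda,\delta\in(0,1)$ and take $s$ and $f$ from \eqref{eq:f}. Redefine
\[
\eps=(3\beta s^2/d)^{1/3},\qquad m=\lfloor\eps n\rfloor,\qquad \theta=\rho-(1-\delta)\eps .
\]
For $j\le m$ let $w_j=\eps-j/n$, and for $u>m$ let $Z_u=\beta^{-1}\sum_{j\le m}w_j(A_{uj}-p)$. The variables $Z_u$ are independent and identically distributed. Each is a sum of independent centered terms of size $O(\eps)$ with variance $s^2+o(1)$, so \eqref{eq:clt} holds. Write $\mu=\E f(Z_u)$. Using independent coins, put each $u>m$ in $S$ with probability
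\[
\frac{n}{n-m}\bigl(\theta+f(Z_u)-\mu\bigr),
\]
which lies in $[0,1]$ for large $d$. Then $|S|$ is binomial with mean $\theta n$. Since $\sqrt n=o(\eps n)$, we have $|S|=\theta n+o(\eps n)$ with high probability.

Changing $A_{uj}$ from $0$ to $1$ increases $Z_u$ by $w_j/\beta$. By Taylor's theorem and \eqref{eq:clt},
\[
\E[f(Z_u)\mid A_{uj}=1]-\mu
=\beta\bigl(\E[f(Z_u)\mid A_{uj}=1]-\E[f(Z_u)\mid A_{uj}=0]\bigr)=w_j+o(\eps).
\]
So for $j\le m$, the number of neighbors of $j$ in $S\cup\{1,\dots,j-1\}$ has mean
\[
d\bigl(\theta+w_j+o(\eps)\bigr)+p(j-1)=\rho d+(\delta+o(1))\eps d .
\]
For $u>m$, the number of neighbors of $u$ in $S\cup\{1,\dots,m\}$ has mean $d(\theta+\eps)-O(1)$, which is again $\rho d+(\delta+o(1))\eps d$.

Each of these counts is a sum of independent indicators. By Bernstein's inequality, it falls below $\rho d$ with probability $\exp(-\Omega(d^{1/3}))$. By Markov's inequality, with high probability this happens for only $o(\eps n)$ vertices. Add them to $S$. The resulting set activates $1,\dots,m$ in order, and then every other vertex. Its size is $\theta n+o(\eps n)$. Letting $\lambda\to1$ and $\delta\to0$ completes the proof.
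\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degenerate}]
If $G$ is not $d$-regular, take two copies of it and join each vertex of degree less than $d$ to its own copy. This raises the minimum degree and creates no new triangle. Repeating the operation gives a $d$-regular graph $G'$ whose vertex set is partitioned into induced copies of $G$, and whose clique number is at most the larger of $2$ and that of $G$.

By averaging over the copies, $\alpha_k(G)/n\ge\alpha_k(G')/|V(G')|$. The bound now follows from \eqref{eq:dual} and Theorem~\ref{thm:upper} with $\rho=1-k/d$, because $\gamma(1-\rho)=\gamma(\rho)$.

For sharpness, fix $g$ and a large $d$. The graph $G_{n,d}$ has girth at least $g$ with probability bounded away from zero. So for large $n$ some $d$-regular graph of girth at least $g$ satisfies the conclusion of Theorem~\ref{thm:regular}. By \eqref{eq:dual}, these graphs show that neither constant can be increased.
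\end{proof}

\end{document}
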